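\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bg}{\mathbf G}
\newcommand{\fb}{\mathbf B}
\newcommand{\bp}{\mathbf P}
\newcommand{\sk}{\mathsf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\tX}{\mathcal X}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sX}{\mathsf X}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Rind}{Rind}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
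\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The weak order and full exceptional collections]{The weak order, Schubert sheaves and full exceptional collections on generalized flag varieties over $\mathbb Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bg$ be a split simply connected semisimple group over a field or over $\Z$. To a total order on the Weyl group that refines the Bruhat order, Samokhin and van der Kallen attached a $\bg$-linear semi-orthogonal decomposition of $\mathrm D^b(\rep\bp)$ and a full exceptional collection on $\bg/\bp$. We show that it is enough for the order to refine the left weak order, and that this condition is necessary. We characterize the exceptional objects by cohomology vanishing on Schubert schemes, and show that their duals arise by orthogonalizing the structure sheaves of Schubert schemes. We also settle the two problems left open by Samokhin and van der Kallen. Their conjecture on the dual collection holds, after a correction of signs and a reflection of the order. Their objects need not be shifts of vector bundles: for $\SL_n$ with $n\ge8$ this fails for every order that refines length.
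\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The context}
Let $\sk$ be a field or $\Z$. Let $\bg$ be a split simply connected semisimple group over $\sk$, with Borel subgroup $\fb$, Weyl group $W$ and longest element $w_0$. For a parabolic subgroup $\bp\supset\fb$ put $\D_\bp=\mathrm D^b(\rep\bp)$, and put $\D=\D_\fb$. Let $W^\bp$ be the set of shortest representatives of the cosets in $W/W_\bp$.

Full exceptional collections on flag varieties go back to Beilinson \cite{Bei} and Kapranov \cite{Kap}. Kuznetsov and Polishchuk \cite{KP} built exceptional collections of the expected length for all classical groups. The existence problem was solved in general by Samokhin and van der Kallen \cite[Theorems 12.5, 13.1, 14.3, 14.5]{SvdK}. They choose a total order on $W$ refining the Bruhat order and decompose $\D_\bp$ into copies of $\D_\bg$, generated by objects $X_v$ with $v\in W^\bp$. The associated complexes of sheaves $\tX_v=\Ll(X_v)$ form a full exceptional collection on $\bg/\bp$. Ananyevskiy and Samokhin \cite{AS} extended this to quasi-split groups and to families, and proved some independence of the chosen order.

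The objects $X_v$ are defined through adjoint functors and are hard to compute. Two problems about them are posed in \cite{SvdK}: whether the $\tX_v$ are vector bundles up to shift \cite[\S1.3]{SvdK}, and a conjectural formula for the dual collection \cite[Conjecture 15.3]{SvdK}. To our knowledge both have remained open. We solve them by means of a stronger form of the decomposition theorem.

Let $\le_L$ be the left weak order: $u\le_Lv$ if $\ell(vu^{-1})+\ell(u)=\ell(v)$. A \emph{linear extension} will mean a total order $\prec$ on $W$ that refines $\le_L$. Every refinement of the Bruhat order is a linear extension, and already for $\SL_3$ there are others. Write $S_w=\overline{\fb w\fb}/\fb$ for the Schubert scheme, and $\rho$ for the sum of the fundamental weights.

\begin{theorem}\label{th:A}
Let $\prec$ be a linear extension. For each $v\in W$ there is an object $X_v\in\D$, unique up to isomorphism, such that
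\begin{enumerate}
\item $\RG(S_{w_0u},\Ll(X_v))=0$ for all $u\prec v$;
\item $\RG(S_u,\Ll(X_v)\otimes\Ll(-\rho))=0$ for all $u\succ v$;
\item $\RG(S_{w_0v},\Ll(X_v))$ is free of rank one and lies in degree $0$.
\end{enumerate}
The subcategories $\D_\bg\otimes X_v$, listed in decreasing order, form a $\bg$-linear semi-orthogonal decomposition of $\D$, and each is equivalent to $\D_\bg$. If $W^\bp$ is an initial segment of $\prec$, then those with $v\in W^\bp$ decompose $\D_\bp$, and the corresponding $\tX_v$ form a full exceptional collection on $\bg/\bp$.
\end{theorem}

Any total order on $W^\bp$ refining $\le_L$ is an initial segment of a linear extension. Thus the parabolic case becomes part of the Borel case. For orders refining the Bruhat order we recover the objects of \cite{SvdK} (Remark \ref{rem:compare}).

The construction in \cite{SvdK} rests on a vanishing theorem for the dual Joseph modules $P(\lambda)$ and the relative Schubert modules $Q(\lambda)$ at the Steinberg weights $e_v$. We determine exactly when this vanishing holds.

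\begin{theorem}\label{th:B}
For $u,v\in W$ one has $\Rind_\fb^\bg(P(-e_v)\otimes Q(e_u))\ne0$ if and only if $u\le_Lv$.
\end{theorem}

So the semi-orthogonality of the ``cuts'' of \cite[\S10.1]{SvdK} holds for a total order if and only if that order is a linear extension.

The next result describes the collections without representation theory. For $v\in W^\bp$ let $\Sigma^v\subset\bg/\bp$ be the image of $S_{w_0v}$. It is a Schubert scheme of codimension $\ell(v)$.

\begin{theorem}\label{th:C}
For every lower set $I$ of $(W^\bp,\le_L)$, the triangulated hull $\mathcal S_I$ of the sheaves $\Oo_{\Sigma^v}$, $v\in I$, is admissible in $\mathrm D^b(\bg/\bp)$. If $I$ is an initial segment of $\prec$, then $\mathcal S_I$ is generated by the duals $\tX_v^*$, $v\in I$. For $v\in I$, the object $\tX_v^*$ is the projection of $\Oo_{\Sigma^v}$ to the left orthogonal of $\mathcal S_{\{u\prec v\}}$.
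\end{theorem}

Define the \emph{reflected order} by $u\prec'v\iff w_0v\prec w_0u$. It is again a linear extension. Let $\tX'_v$ be the objects attached to it.

\begin{theorem}\label{th:D}
On $\bg/\fb$, the left dual of the collection $(\tX_v)$ consists of the objects
\[\tX'_{w_0v}\otimes\Ll(-\rho)[\ell(w_0v)],\]
and the right dual consists of the objects $\tX'_{w_0v}\otimes\Ll(\rho)[-\ell(v)]$. If $W^\bp$ is an initial segment of $\prec$, the latter objects with $v\in W^\bp$ descend to the right dual collection on $\bg/\bp$.
\end{theorem}

For orders with ${\prec'}={\prec}$ this is \cite[Conjecture 15.3]{SvdK}, up to signs that have to be corrected (Remark \ref{rem:signs}).

Finally we answer the question on vector bundles. A total order \emph{refines length} if $\ell(u)<\ell(v)$ implies $u\prec v$. Such an order refines the Bruhat order.

\begin{theorem}\label{th:E}
Let $\bg=\SL_n$.
\begin{enumerate}
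\item Let $n\ge8$, and let $\bg/\bp$ be the variety of flags of type $(1,2,5)$, or any flag variety of $\bg$ that maps onto it, such as $\bg/\fb$. There is $v\in W^\bp$ such that, for every total order on $W^\bp$ refining length, $\tX_v$ has exactly two nonzero cohomology sheaves. They lie in degrees $0$ and $1$ and have ranks $\binom{n-1}5-n+5$ and $\binom{n-1}7$.
\item For every $n$ there is a linear extension for which all the $\tX_v$ on $\bg/\fb$ are vector bundles up to shift.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
Let $\sH_w=\RG(S_w,\Ll(-))$ be the derived Joseph functor, and let $\iota M=M^*\otimes\sk_{-\rho}$. The central fact is Theorem \ref{th:vanishing}:
\[\sH_x\circ\iota\circ\sH_y=0\qquad\text{whenever}\qquad\ell(xy)<\ell(x)+\ell(y).\]
This is how the weak order enters. The modules $P(\lambda)$ lie in the images of the functors $\sH_y$, and the modules $Q(\lambda)$ lie in the images of the functors $\iota\sH_y$. It follows that each lower set of $W$ cuts $\D$ into two subcategories, both defined by vanishing conditions. The two families of subcategories differ by a twist by $\rho$, which gives Theorem \ref{th:D}.

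The method of cuts, and the comparison of two projections in Section \ref{sec:objects}, are taken from \cite[\S\S10--11]{SvdK}. Our proof of Theorem \ref{th:A} does not need the triangularity and generation theorems of that paper, nor Mathieu's theorem on tensor products. Its main input is van der Kallen's orthogonality between the $P(\lambda)$ and the $Q(\mu)$ \cite{vdK89}. Triangularity is used only for the non-vanishing in Theorem \ref{th:B}. The role of $\iota$ reflects Ramanathan's formula for the canonical sheaf of a Schubert variety \cite{Ram}.

\subsection{Discussion}
The left weak order was used by Ananyevskiy, Auel, Garibaldi and Zainoulline \cite{AAGZ} for collections of line bundles in rank two. Relations between exceptional collections and Schubert varieties were studied by B\"ohning \cite{Boh}, in connection with a conjecture of Catanese.

Theorem \ref{th:E}(1) does not contradict the expectation that every $\bg/\bp$ has some full exceptional collection of vector bundles \cite{KP}. We do not decide whether, for every $\bg/\bp$, some linear extension produces one. Nor do we decide whether the order in Theorem \ref{th:E}(2) can be replaced by one that refines the Bruhat order.

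\subsection{Leitfaden}
Sections \ref{sec:gen}--\ref{sec:weyl} fix notation and state the results we quote. Sections \ref{sec:vanishing}--\ref{sec:sod} prove Theorems \ref{th:A} and \ref{th:C}. Sections \ref{sec:optimal}, \ref{sec:dual} and \ref{sec:amplitude} prove Theorems \ref{th:B}, \ref{th:D} and \ref{th:E}, and can be read in any order.

\section{Generalities}\label{sec:gen}

We follow the conventions of \cite{Jan} and \cite{SvdK}. In particular $\fb$ corresponds to the negative roots, and modules are finitely generated over $\sk$. We write $\Phi^+$ for the set of positive roots, $\omega_\alpha$ for the fundamental weights, and $|\cdot|$ for a $W$-invariant Euclidean norm on weights. The module $\sk_\lambda$ is free of rank one and has weight $\lambda$. For a weight $\lambda$, let $v(\lambda)$ be the shortest $v\in W$ such that $v\lambda$ is dominant, and put $\lambda^+=v(\lambda)\lambda$. The longest element of $W_\bp$ is $w_0^\bp$.

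Tensor products and duals are derived. A \emph{weight} of a complex is a weight of its cohomology. Restriction embeds $\D_\bp$ as a full subcategory of $\D$, with right adjoint $\Rind_\fb^\bp$. A subcategory of $\D$ is \emph{$\bg$-linear} if it is stable under tensoring with $\D_\bg$. Put
\[\sR(M,N)=\Rind_\fb^\bg(M^*\otimes N)\in\D_\bg .\]
For $E\in\D_\bg$ we have
\begin{equation}\label{eq:adj}
\RHom_\D(E\otimes M,N)\cong\RHom_{\D_\bg}(E,\sR(M,N)).
\end{equation}
The complex of $\sk$-modules underlying $\sR(M,N)$ is $\RHom_{\bg/\fb}(\Ll(M),\Ll(N))$. If $M,N\in\D_\bp$, it can also be computed on $\bg/\bp$. See \cite[\S\S9.1--9.3]{SvdK} for these facts.

We write $\hull$ for the smallest strictly full triangulated subcategory containing given objects. Suppose that $\mathsf A$, $\mathsf B$ are such subcategories, that $\mathsf A\subset\mathsf B^\perp$, and that $\hull(\mathsf A\cup\mathsf B)=\D$. Then $\mathsf A=\mathsf B^\perp$ and $\mathsf B={}^\perp\mathsf A$, and we write $\D=\langle\mathsf A,\mathsf B\rangle$. If moreover $\mathsf B$ is $\bg$-linear, then $\sR(\mathsf B,\mathsf A)=0$ by \eqref{eq:adj}.

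\section{Rappels: $\fb$-modules}\label{sec:modules}

\subsection{Joseph functors}
Define $\sH_w\colon\D\to\D$ by $\sH_wM=\RG(S_w,\Ll(M))$. Then $\sH_{w_0^\bp}=\Rind_\fb^\bp$. In particular $\sH_s=\Rind_\fb^{\bp_s}$, where $s=s_\alpha$ is a simple reflection and $\bp_s$ is the corresponding minimal parabolic. We use the following standard facts \cite[I.4, II.5, II.13--14]{Jan}.
\begin{enumerate}
\item[(H1)] $\sH_x\sH_y\cong\sH_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$.
\item[(H2)] $\sH_w(E\otimes M)\cong E\otimes\sH_wM$ if $w\in W_\bp$ and $E\in\D_\bp$.
\item[(H3)] Put $m=\langle\lambda,\alpha^\vee\rangle$. If $m\ge0$, then $\sH_s\sk_\lambda$ lies in degree $0$ and has weights $\lambda,\lambda-\alpha,\dots,s\lambda$. If $m=-1$, it is zero. If $m\le-2$, it lies in degree $1$ and has weights $\lambda+\alpha,\dots,s\lambda-\alpha$. All these weights have multiplicity one.
\end{enumerate}
By (H2), $\Rind_\fb^\bg(\sH_sM\otimes N)\cong\Rind_{\bp_s}^\bg(\sH_sM\otimes\sH_sN)$, which is symmetric in $M$ and $N$. With (H1) this gives
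\begin{equation}\label{eq:transpose}
\Rind_\fb^\bg(\sH_wM\otimes N)\cong\Rind_\fb^\bg(M\otimes\sH_{w^{-1}}N).
\end{equation}

\subsection{Dual Joseph modules and relative Schubert modules}
For dominant $\nu$ and any $w\in W$, the complex $\sH_w\sk_\nu$ is a module. It depends only on $w\nu$ and is denoted $P(w\nu)$. If $w$ is shortest in its coset modulo the stabilizer of $\nu$, then $Q(w\nu)\subset P(w\nu)$ is the submodule of sections vanishing on the boundary of $S_w$. We put $J(\lambda)=P(-\lambda)^*$. Thus
\begin{equation}\label{eq:J}
J(\lambda)=(\sH_{v^{-1}w_0}\sk_{-w_0\lambda^+})^*,\qquad v=v(\lambda).
\end{equation}
Let $<_a$ be the antipodal excellent order on weights. We only need that it is a partial order and that $\mu<_a\lambda$ implies $|\mu|\le|\lambda|$. The following results are due to van der Kallen \cite{vdK89}, \cite[Chapters 2, 3, 7]{vdK93}. In our conventions they are found in \cite[\S3, Lemmas 14.9 and 14.23]{SvdK}. Where stated there over fields, they extend to $\Z$ by the universal coefficient theorem.
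\begin{enumerate}
\item[(B1)] The modules $J(\lambda)$ and $Q(\lambda)$ are free over $\sk$. In each of them $\lambda$ has multiplicity one, and all other weights are $<_a\lambda$.
\item[(B2)] $\RHom_\D(J(\lambda),Q(\mu))$ is zero for $\lambda\ne\mu$, and is $\sk$ for $\lambda=\mu$. A generator $f_\lambda\colon J(\lambda)\to Q(\lambda)$ is an isomorphism on the weight spaces of weight $\lambda$.
\item[(B3)] Let $s=s_\alpha$ and $m=\langle\lambda,\alpha^\vee\rangle$. The complex $\sH_sQ(\lambda)$ is zero if $m<0$, and is $Q(\lambda)$ if $m=0$. If $m>0$, it is a module, and evaluation gives an exact sequence $0\to Q(s\lambda)\to\sH_sQ(\lambda)\to Q(\lambda)\to0$.
\end{enumerate}

\begin{lemma}\label{lem:generate}
For each weight $\mu$ choose $M_\mu\in\{J(\mu),Q(\mu)\}$. Then $\hull\{M_\mu\}=\D$. An object all of whose weights are $<_a\lambda$ lies in $\hull\{M_\mu\mid\mu<_a\lambda\}$.
\end{lemma}
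\begin{proof}
Every object lies in the hull of the $\sk_\mu$, where $\mu$ runs over its weights. By (B1) and induction along $<_a$, each $\sk_\mu$ lies in $\hull\{M_\nu\mid\nu\le_a\mu\}$.
\end{proof}

\section{Rappels: Weyl groups}\label{sec:weyl}

Put $\Inv(v)=\{\beta\in\Phi^+\mid v\beta<0\}$. Then $u\le_Lv$ if and only if $\Inv(u)\subset\Inv(v)$, and $\ell(xu^{-1})=\ell(x)+\ell(u)$ if and only if $\Inv(x)\cap\Inv(u)=\emptyset$; see \cite[Chapters 3, 4]{BB}. Lower and upper sets always refer to $\le_L$. We have $\Inv(w_0v)=\Phi^+\setminus\Inv(v)$, so $v\mapsto w_0v$ reverses $\le_L$. The set $W^\bp$ is a lower set, since it consists of the $v$ for which $\Inv(v)$ contains no root of the Levi subgroup. Also
\[\Inv(v(\lambda))=\{\beta\in\Phi^+\mid\langle\lambda,\beta^\vee\rangle<0\}.\]

Let $\varpi_v$ be the sum of the $\omega_\alpha$ over the simple roots $\alpha$ with $v^{-1}\alpha<0$. The Steinberg weight \cite{St} is $e_v=v^{-1}\varpi_v$. Directly from the definition,
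\begin{equation}\label{eq:varpi}
\varpi_{w_0v}=\rho+w_0\varpi_v .
\end{equation}

\begin{lemma}\label{lem:shortest}
We have $v(e_v)=v$. If $v(\mu)=v$ and $\mu\ne e_v$, then $|\mu|>|e_v|$.
\end{lemma}
\begin{proof}
The equality $v(\mu)=v$ holds exactly when $v\mu$ is dominant and $v^{-1}\alpha>0$ for all simple roots $\alpha$ orthogonal to $v\mu$. This says that $v\mu-\varpi_v$ is dominant. Now use that dominant weights have nonnegative inner products.
\end{proof}

\section{Vanishing for composites of Joseph functors}\label{sec:vanishing}

Recall the contravariant involution $\iota M=M^*\otimes\sk_{-\rho}$ of $\D$.

\begin{lemma}\label{lem:rankone}
Let $s=s_\alpha$ be a simple reflection and let $M\in\D$.
\begin{enumerate}
\item The evaluation map fits into an exact triangle $(\iota\sH_s\iota M)[-1]\to\sH_sM\to M$.
\item Let $\langle\mu,\alpha^\vee\rangle=1$. Then $\sH_sM=0$ if and only if $M\otimes\sk_\mu\in\D_{\bp_s}$.
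\item If $M$ lies in $\D_{\bp_t}$ for all simple reflections $t$, then $M\in\D_\bg$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the projective line $\bp_s/\fb$, the lowest weight section of $\Ll(\rho)$ has weight $\rho-\alpha$, and its divisor is the base point. This gives an exact triangle
\begin{equation}\label{eq:point}
\sk_{\rho-\alpha}\otimes\sH_s(M\otimes\sk_{-\rho})\to\sH_sM\to M .
\end{equation}
Serre duality on this line reads $(\sH_sN)^*\cong\sH_s(N^*\otimes\sk_{-\alpha})[1]$. As $2\rho-\alpha$ is a character of $\bp_s$, we get
\[(\iota\sH_s\iota M)[-1]\cong\sk_{-\rho}\otimes\sH_s(M\otimes\sk_{\rho-\alpha})\cong\sk_{\rho-\alpha}\otimes\sH_s(M\otimes\sk_{-\rho}).\]
This proves (1). An object $N$ lies in $\D_{\bp_s}$ if and only if $\sH_sN\to N$ is an isomorphism. So \eqref{eq:point} gives (2) for $\mu=\rho$, and the general case follows because $\mu-\rho$ is a character of $\bp_s$. In (3), (H1) gives $M\cong\sH_{w_0}M\in\D_\bg$.
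\end{proof}

\begin{theorem}\label{th:vanishing}
If $\Inv(x)\cap\Inv(u)\ne\emptyset$, then $\sH_x\,\iota\,\sH_{u^{-1}}=0$. In particular,
\[\sH_{w_0v}\,\iota\,\sH_{u^{-1}}=0\qquad\text{unless }u\le_Lv .\]
\end{theorem}
\begin{proof}
We use induction on $\ell(u)$, for all $x$ at once. Write $u=u's$ with $s=s_\alpha$ and $\ell(u')<\ell(u)$. Then $u'\alpha>0$ and $\sH_{u^{-1}}=\sH_s\sH_{u'^{-1}}$. If $x\alpha<0$, then $\sH_x=\sH_{xs}\sH_s$, and we are done because $\sH_s\iota\sH_s=0$ by Lemma \ref{lem:rankone}(2).

Now let $x\alpha>0$, so that $\sH_x\sH_s=\sH_{xs}$. Lemma \ref{lem:rankone}(1), applied to $\iota\sH_{u'^{-1}}M$, yields an exact triangle
\[(\sH_x\iota\sH_{u^{-1}}M)[-1]\to\sH_{xs}\iota\sH_{u'^{-1}}M\to\sH_x\iota\sH_{u'^{-1}}M .\]
By induction it suffices to show that $\Inv(u')$ meets both $\Inv(xs)$ and $\Inv(x)$. Take $\beta\in\Inv(x)\cap\Inv(u)$. Then $\beta\ne\alpha$, so $\beta'=s\beta$ is positive, and $\beta'\in\Inv(xs)\cap\Inv(u')$. Write $\beta=\beta'+c\alpha$. If $c\ge0$, then $x\beta'=x\beta-c\,x\alpha<0$, so $\beta'\in\Inv(x)\cap\Inv(u')$. If $c<0$, then $u'\beta=u'\beta'+c\,u'\alpha<0$, so $\beta\in\Inv(x)\cap\Inv(u')$.
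\end{proof}

\begin{lemma}\label{lem:Q}
If $u=v(\lambda)$, then $\iota Q(\lambda)\cong(\sH_{u^{-1}}\sk_{-\lambda^+-\rho})[\ell(u)]$.
\end{lemma}
\begin{proof}
We have $Q(\lambda^+)=\sk_{\lambda^+}$. If $\langle\mu,\alpha^\vee\rangle>0$, then (B3) and Lemma \ref{lem:rankone}(1) give $\iota Q(s_\alpha\mu)\cong(\sH_{s_\alpha}\iota Q(\mu))[1]$. Apply this along a reduced word for $u^{-1}$. The pairing is positive at each step, by the minimality of $u$.
\end{proof}

\section{Cut at a lower set}\label{sec:cut}

For an upper set $U$ and a lower set $I$ define $\bg$-linear triangulated subcategories
\begin{align*}
\sQ_U&=\{M\in\D\mid\sH_{w_0u}M=0\text{ for all }u\notin U\},\\
\sP_I&=\{M\in\D\mid\sH_u(M\otimes\sk_{-\rho})=0\text{ for all }u\notin I\}.
\end{align*}
By definition,
\begin{equation}\label{eq:twist}
\sP_I=\sQ_{w_0I}\otimes\sk_\rho .
\end{equation}

\begin{theorem}\label{th:cut}
Let $I$ be a lower set and $U=W\setminus I$. Then $\D=\langle\sQ_U,\sP_I\rangle$, and
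\begin{align*}
\sQ_U&=\hull\{Q(\lambda)\mid v(\lambda)\in U\}=\hull\{\iota\sH_{u^{-1}}M\mid u\in U,\ M\in\D\},\\
\sP_I&=\hull\{J(\lambda)\mid v(\lambda)\in I\}=\hull\{(\sH_{v^{-1}w_0}M)^*\mid v\in I,\ M\in\D\}.
\end{align*}
\end{theorem}
\begin{proof}
Call the two hulls in the first line $\sQ''_U$ and $\sQ'_U$, and those in the second line $\sP''_I$ and $\sP'_I$. Then $\sP''_I\subset\sP'_I$ by \eqref{eq:J}, and we have a chain
\[\sQ''_U\subset\sQ'_U\subset\sQ_U\subset(\sP'_I)^\perp\subset(\sP''_I)^\perp .\]
The first inclusion is Lemma \ref{lem:Q}. The second is Theorem \ref{th:vanishing}, because $u\not\le_Lv$ for $u\in U$ and $v\in I$. The third holds because \eqref{eq:transpose} gives
\begin{equation}\label{eq:R}
\sR((\sH_{v^{-1}w_0}M)^*,N)\cong\Rind_\fb^\bg(M\otimes\sH_{w_0v}N).
\end{equation}
By Lemma \ref{lem:generate}, $\sQ''_U$ and $\sP''_I$ together generate $\D$. Hence $\D=\langle\sQ''_U,\sP''_I\rangle$, and all inclusions in the chain are equalities. Moreover $\sP'_I\subset{}^\perp\sQ''_U=\sP''_I$.

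It remains to show that $\sP'_I=\sP_I$. The definitions give $\sP'_I=\sQ'_{w_0I}\otimes\sk_\rho$. We have proved that $\sQ'=\sQ$ for every upper set, so we conclude by \eqref{eq:twist}.
\end{proof}

\begin{corollary}\label{cor:parabolic}
For every parabolic subgroup $\bp\supset\fb$ we have $\sP_{W^\bp}=\D_\bp$.
\end{corollary}
\begin{proof}
For $v\in W^\bp$, the element $w_0v$ is longest in its coset. So $v^{-1}w_0=w_0^\bp z$ for some $z$, with lengths adding, and the image of $\sH_{v^{-1}w_0}$ lies in $\D_\bp$. For $v=w_0w_0^\bp$ the image is all of $\D_\bp$.
\end{proof}

\section{Construction of the objects $X_v$}\label{sec:objects}

Fix a lower set $I$ and a maximal element $v$ of $I$. Put
\[I'=I\setminus\{v\},\qquad U=W\setminus I,\qquad U'=U\cup\{v\},\qquad\varpi=\varpi_v,\qquad\sX=\sP_I\cap\sQ_{U'} .\]
Theorem \ref{th:cut}, applied to $I$ and $I'$, gives $\D=\langle\sQ_U,\sX,\sP_{I'}\rangle$. Here $\sP_I=\langle\sX,\sP_{I'}\rangle$ and $\sQ_{U'}=\langle\sQ_U,\sX\rangle$. Let $\pr\colon\D\to\sX$ be the projection functor. It annihilates $\sQ_U$ and $\sP_{I'}$.

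\begin{lemma}\label{lem:XY}
The map $\pr(f_{e_v})\colon\pr J(e_v)\to\pr Q(e_v)$ is an isomorphism.
\end{lemma}
\begin{proof}
By (B1) and (B2), all weights of the cone of $f_{e_v}$ are $<_ae_v$. By Lemma \ref{lem:shortest}, no weight $\mu<_ae_v$ has $v(\mu)=v$. Apply Lemma \ref{lem:generate} with $M_\mu=J(\mu)$ if $v(\mu)\in I'$, and $M_\mu=Q(\mu)$ otherwise. It shows that the cone lies in $\hull(\sP_{I'}\cup\sQ_U)$.
\end{proof}

Put $X=\pr J(e_v)$. Since $J(e_v)\in\sP_I$ and $Q(e_v)\in\sQ_{U'}$, there are exact triangles
\begin{equation}\label{eq:triangles}
A\to J(e_v)\to X,\qquad X\to Q(e_v)\to A',\qquad A\in\sP_{I'},\quad A'\in\sQ_U .
\end{equation}
For $N\in\sQ_{U'}$ put $\Psi(N)=\sR(X,N)$. By the first triangle, $\Psi(N)\cong\sR(J(e_v),N)$.

\begin{lemma}\label{lem:Psi}
For $N\in\sQ_{U'}$ we have $\sH_{w_0v}N\cong\Psi(N)\otimes\sk_{w_0\varpi}$.
\end{lemma}
\begin{proof}
Put $N'=\sk_{-w_0\varpi}\otimes\sH_{w_0v}N$. By \eqref{eq:J} and \eqref{eq:R}, $\Psi(N)\cong\Rind_\fb^\bg N'$. So it suffices to show that $N'\in\D_\bg$. We use Lemma \ref{lem:rankone}(3).

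Let $s=s_\alpha$ be simple, and put $\alpha^*=-w_0\alpha$ and $s^*=s_{\alpha^*}$. Then $sw_0v=w_0s^*v$ and $\langle-w_0\varpi,\alpha^\vee\rangle=\langle\varpi,\alpha^{*\vee}\rangle$.

If $v^{-1}\alpha^*>0$, this pairing is $0$, and $sw_0v$ is shorter than $w_0v$. So $\sH_{w_0v}N$ and $N'$ lie in $\D_{\bp_s}$.

If $v^{-1}\alpha^*<0$, the pairing is $1$, and $s^*v<_Lv$. Hence $s^*v\in I'$, and $\sH_s\sH_{w_0v}N=\sH_{w_0s^*v}N=0$. So $N'\in\D_{\bp_s}$ by Lemma \ref{lem:rankone}(2).
\end{proof}

\begin{proposition}\label{prop:piece}
\leavevmode
\begin{enumerate}
\item $\sR(X,X)\cong\sk$ and $\sH_{w_0v}X\cong\sk_{w_0\varpi}$.
\item The functor $E\mapsto E\otimes X$ is an equivalence $\D_\bg\to\sX$.
\item Up to isomorphism, $X$ is the only object $N\in\sX$ for which $\sH_{w_0v}N$ is free of rank one and lies in degree $0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $E=\Psi(Q(e_v))$. By \eqref{eq:triangles}, $E\cong\Psi(X)=\sR(X,X)$. By (B1) and (H3), all weights of $\sH_{w_0v}Q(e_v)\cong E\otimes\sk_{w_0\varpi}$ have norm at most $|\varpi|$. The set of weights of $E$ is $W$-stable. If it contained a nonzero weight, it would contain a nonzero antidominant weight $\nu$, and then $|\nu+w_0\varpi|>|\varpi|$. So $0$ is the only weight of $E$, and $\bg$ acts trivially on the cohomology of $E$.

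Trivial $\bg$-modules have no higher cohomology \cite[II.4.13, B.4]{Jan}. Thus, as complexes of $\sk$-modules,
\[E\cong\RHom_{\D_\bg}(\sk,E)\cong\RHom_\D(J(e_v),Q(e_v))=\sk\]
by (B2). Hence $E$ is the trivial module $\sk$. The second assertion follows from Lemma \ref{lem:Psi}.

(2) By \eqref{eq:adj}, the functor has right adjoint $\Psi$. By (1), the unit of the adjunction is an isomorphism. So the functor is fully faithful, and for $N\in\sX$ the cone $K$ of the counit $\Psi(N)\otimes X\to N$ satisfies $\Psi(K)=0$. Lemma \ref{lem:Psi} gives $\sH_{w_0v}K=0$. Since $K\in\sQ_{U'}$, this means that $K\in\sQ_U$. But $K\in\sP_I$ as well, so $K=0$.

(3) Write $N=E\otimes X$. Then $\sH_{w_0v}N\cong E\otimes\sk_{w_0\varpi}$, and a $\bg$-module that is free of rank one is trivial.
\end{proof}

\section{Semi-orthogonal decompositions and full exceptional collections}\label{sec:sod}

Let $\prec$ be a linear extension. Its initial segments are lower sets. We write $\sP_{\preceq v}$, $\sQ_{\succ v}$ and so on for the corresponding categories. Let $X_v$ be the object $X$ of Section \ref{sec:objects} for $I=\{u\mid u\preceq v\}$.

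\begin{proof}[Proof of Theorem \ref{th:A}]
Conditions (1) and (2) of the theorem say that $X_v\in\sQ_{\succeq v}\cap\sP_{\preceq v}$. So existence and uniqueness follow from Proposition \ref{prop:piece}. That proposition also gives
\[\sP_{\preceq v}=\langle\D_\bg\otimes X_v,\ \sP_{\prec v}\rangle .\]
By induction we obtain a $\bg$-linear semi-orthogonal decomposition of $\sP_I$ for each initial segment $I$. We have $\sP_W=\D$, and $\sP_{W^\bp}=\D_\bp$ by Corollary \ref{cor:parabolic}.

Now $\sR(X_v,X_v)=\sk$, and $\sR(X_v,X_u)=0$ for $u\succ v$. So the $\tX_v$ with $v\in W^\bp$ form an exceptional collection on $\bg/\bp$. Fullness follows as in \cite[Theorem 13.1]{SvdK}. Indeed, the hull of the collection is admissible, hence thick. It contains $\Ll(\D_\bp)$, and therefore all powers of an ample line bundle. So it is all of $\mathrm D^b(\bg/\bp)$.
\end{proof}

\begin{remark}\label{rem:compare}
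By \eqref{eq:triangles} and induction, $\sP_I$ is the smallest $\bg$-linear triangulated subcategory containing the modules $P(-e_u)^*$, $u\in I$. Thus $X_v$ is the projection of $P(-e_v)^*$ to the right orthogonal of the $\bg$-linear hull of the $P(-e_u)^*$ with $u\prec v$. This is how the objects $X_v$ and $\hat X_v$ are defined in \cite[\S\S10, 14]{SvdK}. So for orders on $W$ or $W^\bp$ that refine the Bruhat order, our objects are theirs.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:C}]
Choose a linear extension in which both $I$ and $W^\bp$ are initial segments. The objects $X_v$ with $v\in I$ depend only on the order on $I$. Let $v\in W^\bp$, and let $\mathcal F$ be the derived dual of $\Oo_{\Sigma^v}$. Since $S_{w_0v}$ is the inverse image of $\Sigma^v$ in $\bg/\fb$, we have for $u\in W^\bp$
\[\RHom(\mathcal F,\tX_u)=\RG(\Sigma^v,\tX_u)=\sH_{w_0v}X_u .\]
This vanishes for $u\succ v$. As the collection is full, $\mathcal F$ lies in the hull of the $\tX_u$ with $u\preceq v$. So there is an exact triangle
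\[\mathcal A\to\mathcal F\to E\otimes\tX_v,\]
with $E\in\mathrm D^b(\sk)$ and with $\mathcal A$ in the hull of the $\tX_u$, $u\prec v$. Applying $\RHom(-,\tX_v)$ gives $E^*\cong\sH_{w_0v}X_v\cong\sk$. Dualizing, we get an exact triangle $\tX_v^*\to\Oo_{\Sigma^v}\to\mathcal A^*$. By induction along $\prec$, the $\tX_u^*$ and the $\Oo_{\Sigma^u}$ with $u\preceq v$ have the same hull. Finally, $\RHom(\tX_v^*,\tX_u^*)=0$ for $u\prec v$. All the assertions follow.
\end{proof}

\section{Optimality of the weak order}\label{sec:optimal}

We need one more result from \cite{SvdK}. For $\sk=\mathbb C$ and $v\in W$ there is an equality in $K_0(\bg/\fb)$
\begin{equation}\label{eq:positive}
[\Ll(P(-e_v))]=\sum_{y\in W}b_y\,[\Oo_{S_{w_0y}}],\qquad b_y\ge0,\quad b_v=1 .
\end{equation}
Here $b_y$ is the dimension of the module whose character is the coefficient $\beta_{v,yw_0}$ of \cite[\S6.2]{SvdK}, and $b_v=1$ by \cite[Theorem 5.2(3)]{SvdK}.

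\begin{proof}[Proof of Theorem \ref{th:B}]
The complex in question is $\sR(J(e_v),Q(e_u))$. It vanishes for $u\not\le_Lv$, by Theorem \ref{th:cut} for the lower set $\{z\mid z\le_Lv\}$.

Let $u\le_Lv$. We show that the Euler characteristic is positive. All the modules are free and defined over $\Z$, so we may take $\sk=\mathbb C$. By (B3), each $\sH_s$ preserves the class of modules having a finite filtration with layers of the form $Q(\mu)$. Hence $\sH_xQ(e_u)$ is such a module for every $x$.

If $\Inv(x)\cap\Inv(u)=\emptyset$, then $\langle e_u,\beta^\vee\rangle\ge0$ for all $\beta\in\Inv(x)$. Applying (B3) along a reduced word for $x$ then shows that $Q(xe_u)$ is one of the layers. This applies to $x=w_0v$. By \eqref{eq:positive},
\[\chi\bigl(\bg/\fb,\Ll(P(-e_v)\otimes Q(e_u))\bigr)=\sum_yb_y\dim\sH_{w_0y}Q(e_u)\ge\dim\sH_{w_0v}Q(e_u)>0 .\qedhere\]
\end{proof}

\section{Dual exceptional collections}\label{sec:dual}

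As in \cite[Proposition 15.1]{SvdK}, the left dual $(\mathcal F_v)$ and the right dual $(\mathcal G_v)$ of $(\tX_v)$ are characterized by the condition that $\RHom(\tX_u,\mathcal F_v)$ and $\RHom(\mathcal G_v,\tX_u)$ are $\sk$ for $u=v$ and zero otherwise. Let $X'_v$ be the objects of Theorem \ref{th:A} for the reflected order.

\begin{proposition}\label{prop:dual}
Put $G_v=X'_{w_0v}\otimes\sk_\rho$. Then $G_v\in\sP_{\preceq v}$. For $u\ne v$ we have $\sR(G_v,X_u)=0=\sR(X_u,G_v\otimes\sk_{-2\rho})$, and
\[\sR(G_v,X_v)\cong\sk[-\ell(v)],\qquad\sR(X_v,G_v\otimes\sk_{-2\rho})\cong\sk[-\ell(w_0v)] .\]
\end{proposition}
\begin{proof}
By the definition of $\prec'$, the object $X'_{w_0v}$ lies in $\sQ_{w_0\{u\preceq v\}}\cap\sP_{w_0\{u\succeq v\}}$. So \eqref{eq:twist} gives
\[G_v\in\sP_{\preceq v},\qquad G_v\otimes\sk_{-2\rho}\in\sQ_{\succeq v} .\]
Hence $\sR(G_v,X_u)=0$ for $u\succ v$, and $\sR(X_u,G_v\otimes\sk_{-2\rho})=0$ for $u\prec v$. Serre duality on $\bg/\fb$ gives
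\[\sR(X_u,G_v\otimes\sk_{-2\rho})\cong\sR(G_v,X_u)^*[-\ell(w_0)] .\]
Therefore both complexes vanish for all $u\ne v$, and it remains to compute $\sR(G_v,X_v)$.

By \eqref{eq:triangles} and \eqref{eq:twist}, there is a map $G_v\to Q(e_{w_0v})\otimes\sk_\rho$ with cone in $\sP_{\prec v}$. We now use, in turn, Lemma \ref{lem:Q}, formula \eqref{eq:transpose}, Proposition \ref{prop:piece}(1) and formula \eqref{eq:varpi}:
\begin{align*}
\sR(G_v,X_v)&\cong\Rind_\fb^\bg\bigl(\iota Q(e_{w_0v})\otimes X_v\bigr)\\
&\cong\Rind_\fb^\bg\bigl(\sk_{-\varpi_{w_0v}-\rho}\otimes\sH_{w_0v}X_v\bigr)[\ell(w_0v)]\\
&\cong\Rind_\fb^\bg(\sk_{-2\rho})[\ell(w_0v)] .
\end{align*}
Since $\Rind_\fb^\bg\sk_{-2\rho}=\sk[-\ell(w_0)]$, this is $\sk[-\ell(v)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Apply $\Ll$ in Proposition \ref{prop:dual}. If $W^\bp$ is an initial segment and $v\in W^\bp$, then $G_v\in\sP_{\preceq v}\subset\D_\bp$.
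\end{proof}

\begin{remark}\label{rem:signs}
The left dual is printed in \cite[Conjecture 15.3]{SvdK} as $\tX_{w_0v}\otimes\Ll(\rho)[-\ell(w_0v)]$. Both signs have to be reversed. For example, on $\mathbb P^1$ the left dual of $\tX_s=\Oo(-1)$, $\tX_e=\Oo$ consists of $\Oo(-1)$ and $\Oo(-2)[1]$.

Orders with ${\prec'}={\prec}$ always exist among the refinements of the Bruhat order. It suffices to list the elements $v$ by decreasing value of $(v^{-1}\rho,\xi)$, for a generic strictly dominant vector $\xi$.
\end{remark}

\section{Cohomological amplitude in type $A$}\label{sec:amplitude}

Let $\bg=\SL_n$, with simple reflections $s_1,\dots,s_{n-1}$. We write weights as vectors in $\Z^n$ modulo $(1,\dots,1)$, so that
\[\ell(v(\lambda))=\#\{i<j\mid\lambda_i<\lambda_j\}.\]
Let $V$ be the dual of the vector representation. It has a basis $x_1,\dots,x_n$ with $x_i$ of weight $-\epsilon_i$. The span $V_j$ of $x_1,\dots,x_j$ is a $\fb$-submodule.

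\subsection{An object with two cohomology modules}
Let $n\ge8$, and let $\bp_0$ be the stabilizer of $V_1\subset V_2\subset V_5$. Put
\[\tau=-\omega_1-\omega_2-\omega_5=(0,1,2,2,2,3,\dots,3),\qquad v=w_0s_6s_5w_0^{\bp_0} .\]
Then $v\in W^{\bp_0}$ and $\ell(v)=d-2$, where $d=\ell(w_0)-\ell(w_0^{\bp_0})$. Consider the following complex of $\bp_0$-modules, in degrees $-1,0,1$:
\[C=\Bigl[\ (x_1\wedge\dots\wedge x_5\wedge V)\otimes\sk_\tau\ \hookrightarrow\ \Lambda^6V\otimes\sk_\tau\ \xrightarrow{\ x_1\wedge\ }\ \Lambda^7V\otimes\sk_{\tau+\epsilon_1}\ \Bigr].\]
Its nonzero cohomology modules are
\begin{equation}\label{eq:cohomology}
H^0(C)=\frac{x_1\wedge\Lambda^5V}{x_1\wedge\dots\wedge x_5\wedge V}\otimes\sk_\tau,\qquad H^1(C)=\Lambda^7(V/V_1)\otimes\sk_{\tau+\epsilon_1} .
\end{equation}
They are free of ranks $\binom{n-1}5-n+5$ and $\binom{n-1}7$. We will show that $C\cong X_v$.

\begin{lemma}\label{lem:CQ}
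If $\ell(u)\le\ell(v)$ and $u\ne v$, then $\sH_{w_0u}C=0$. The complex $\sH_{w_0v}C$ is free of rank one and lies in degree $0$.
\end{lemma}
\begin{proof}
Let $\ell(u)\le\ell(v)$, and write $w_0u=xw$ with $x\in W^{\bp_0}$ and $w\in W_{\bp_0}$. Then $\sH_{w_0u}C=\sH_xC$ and $\ell(x)\ge2$. Moreover $x=s_6s_5$ if and only if $u=v$. All right descents of $x$ lie in $\{s_1,s_2,s_5\}$. We treat the three terms of $C$ using (H1)--(H3).

The term $C^0$ is annihilated by $\sH_{s_1}$, $\sH_{s_2}$ and $\sH_{s_5}$. So $\sH_xC^0=0$.

The term $C^1=\Lambda^7V\otimes\sk_{-\omega_2-\omega_5}$ is annihilated by $\sH_{s_2}$ and $\sH_{s_5}$, and is fixed by $\sH_{s_1}$. If $s_1$ is the only right descent of $x$, then $x$ has a reduced word ending in $s_2s_1$. So $\sH_xC^1=0$ in all cases.

The term $C^{-1}=(V/V_5)\otimes\sk_{-\omega_1-\omega_2-2\omega_5}$ is annihilated by $\sH_{s_1}$ and $\sH_{s_2}$. So we may assume that $s_5$ is the only right descent of $x$. Then either $x=s_6s_5$, or $x$ has a reduced word ending in $s_4s_5$ or in $s_7s_6s_5$. The submodule of $C^{-1}$ given by $V_6/V_5$ is annihilated by $\sH_{s_5}$, and $V/V_6$ is a $\bp_{s_5}$-module. Hence
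\[\sH_{s_5}C^{-1}\cong(V/V_6)\otimes\sk_{-\omega_1-\omega_2-\omega_4-\omega_6}[-1] .\]
This is annihilated by $\sH_{s_4}$. The functor $\sH_{s_6}$ annihilates its quotient given by $V/V_7$, and fixes its submodule given by $V_7/V_6$. Hence
\[\sH_{s_6s_5}C^{-1}\cong\sk_{-\omega_1-\omega_2-\omega_4-\omega_7}[-1],\]
which is annihilated by $\sH_{s_7}$. Since $C^{-1}$ is placed in degree $-1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:CP}
The complex $C$ lies in the hull of modules $J(\lambda)$ such that $v(\lambda)\in W^{\bp_0}$, and either $v(\lambda)=v$ or $\ell(v(\lambda))<\ell(v)$.
\end{lemma}
\begin{proof}
Let $a,b\le1$, $0\le p\le3$ and $0\le q\le n-5$. Consider the $\bp_0$-module
\[E(a,b;p,q)=\sk_{(a,b,2,2,2,3,\dots,3)}\otimes\Lambda^p(V_5/V_2)\otimes\Lambda^q(V/V_5).\]
It is the Weyl module for the Levi subgroup of $\bp_0$ with highest weight
\[\lambda(a,b;p,q)=(a,\ b,\ 2^{3-p},\,1^p,\ 3^{n-5-q},\,2^q),\]
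where exponents denote repeated entries. This weight $\lambda$ is dominant for the Levi subgroup, so $v(\lambda)\in W^{\bp_0}$.

If $a\le b$, then $w_0^{\bp_0}\lambda$ is antidominant. Hence
\[J(\lambda)=(\Rind_\fb^{\bp_0}\sk_{-w_0^{\bp_0}\lambda})^*=E(a,b;p,q).\]
The same argument for the stabilizer of $V_2\subset V_5$ gives $J(\lambda(1,0;p,q))=V_2\otimes E(1,1;p,q)$. So there is an exact sequence
\[0\to J(\lambda(0,1;p,q))\to J(\lambda(1,0;p,q))\to E(1,0;p,q)\to0 .\]

The flag $V_1\subset V_2\subset V_5$ induces filtrations on the modules \eqref{eq:cohomology}, with the following layers.
\begin{itemize}
\item For $H^0(C)$: the $E(-1,0;p,q)$ with $p+q=4$ and $p\le2$, and the $E(-1,1;p,q)$ with $p+q=5$.
\item For $H^1(C)$: the $E(1,0;p,q)$ with $p+q=6$, and the $E(1,1;p,q)$ with $p+q=7$.
\end{itemize}
So $C$ lies in the hull of the $J(\lambda(a,b;p,q))$ with these parameters, together with the $J(\lambda(0,1;p,q))$ for $p+q=6$.

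Counting pairs $i<j$ with $\lambda_i<\lambda_j$ gives
\[d-\ell(v(\lambda(a,b;p,q)))=[a\ge b]+p\,([a=1]+[b=1])+(3-p)q,\]
where a bracket is $1$ if the condition holds and $0$ otherwise. For $(a,b)=(-1,0)$ this equals $(3-p)(4-p)$, which is $2$ for $p=2$ and at least $6$ for $p<2$. In all other cases one of $a,b$ equals $1$ and $q\ge1$, so the number is at least $p+(3-p)=3$. Thus $\lambda_0=\lambda(-1,0;2,2)$ has $\ell(v(\lambda_0))=\ell(v)$, and all the other weights have $\ell(v(\lambda))<\ell(v)$.

It remains to see that $v(\lambda_0)=v$. The set $I_0=\{u\mid\ell(u)<\ell(v)\}\cup\{v(\lambda_0)\}$ is a lower set, and $C\in\sP_{I_0}$ by Theorem \ref{th:cut}. If $v(\lambda_0)\ne v$, then Lemma \ref{lem:CQ} gives $C\in\sQ_{W\setminus I_0}$ as well. This forces $C=0$, contrary to \eqref{eq:cohomology}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:E}(1)]
We have $\fb\subset\bp\subset\bp_0$, so $W^{\bp_0}\subset W^\bp$. Take a total order on $W^\bp$ refining length, and make it an initial segment of a linear extension. Lemma \ref{lem:CQ} gives $C\in\sQ_{\succeq v}$. Lemma \ref{lem:CP} and Theorem \ref{th:cut} give $C\in\sP_{\preceq v}$. By Lemma \ref{lem:CQ} and Proposition \ref{prop:piece}(3), $C\cong X_v$. As $\Ll$ is exact, the theorem follows from \eqref{eq:cohomology}.
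\end{proof}

For $n=8$ the two cohomology sheaves have ranks $18$ and $1$.

\subsection{An order that gives vector bundles}
Now let $n$ be arbitrary. We will identify the $\tX_v$, for a suitable order, with bundles coming from the tower of projective bundles that forms $\bg/\fb$, as in \cite{Bei,Orl}. For $0\le b\le n-i$ put $c_i(b)=s_{i+b-1}\cdots s_{i+1}s_i$.

\begin{lemma}\label{lem:window}
Let $b\ge1$. Suppose that $\lambda_{j+1}-\lambda_j\in\{0,1\}$ for $i<j<i+b$, and that $\lambda_{i+b}-b\le\lambda_i<\lambda_{i+b}$. Then $\sH_{c_i(b)}\sk_\lambda=0$.
\end{lemma}
\begin{proof}
For $b=1$ this is (H3). Let $b>1$, and let $\lambda'$ be a weight of $\sH_{s_i}\sk_\lambda$. Then $\lambda'_j=\lambda_j$ for $j>i+1$, and either $\lambda_{i+1}\le\lambda'_{i+1}\le\lambda_i$ or $\lambda_i<\lambda'_{i+1}<\lambda_{i+1}$. In both cases $\lambda_{i+b}-(b-1)\le\lambda'_{i+1}<\lambda_{i+b}$. So $\sH_{c_{i+1}(b-1)}\sk_{\lambda'}=0$ by induction.
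\end{proof}

\begin{proof}[Proof of Theorem \ref{th:E}(2)]
Each $x\in W$ is uniquely a product $c_1(b_1)\cdots c_{n-1}(b_{n-1})$. Lengths add in this product, and $b_i$ is the number of roots $\epsilon_i-\epsilon_j$ in $\Inv(x)$. So the lexicographic order $\lhd$ on the vectors $(b_{n-1},\dots,b_1)$ is a linear extension. Let $\prec$ be its reflected order.

Let $\bp^{(i)}$ be the stabilizer of $V_1\subset\dots\subset V_i$, with $\bp^{(0)}=\bg$. Let $W_i=\langle s_i,\dots,s_{n-1}\rangle$ be the Weyl group of $\bp^{(i-1)}$. By descending induction on $i$ we construct $\fb$-modules $F^i_y$ for $y\in W_i$, free over $\sk$, such that for all $y,y'\in W_i$:
\begin{enumerate}
\item[(a)] $\Rind_\fb^{\bp^{(i-1)}}((F^i_y)^*\otimes F^i_{y'})$ is $\sk$ if $y'=y$, and is zero if $y'\lhd y$;
\item[(b)] $\sH_{y'}F^i_y=0$ if $y\lhd y'$.
\end{enumerate}

\emph{Consequences of (a) and (b).} For $i=1$ they imply that $F^1_x$ is a shift of $X_{w_0x}$, which proves the theorem. To see this, use induction along $\lhd$ and put $v=w_0x$. By (b), $F^1_x\in\sQ_{\succeq v}$. By (a) and the induction hypothesis, $F^1_x\in{}^\perp\sQ_{\succ v}=\sP_{\preceq v}$. So $F^1_x\cong E\otimes X_v$ with $E\in\D_\bg$. Then (a) gives $E^*\otimes E\cong\sk$, so $E$ is a shift of $\sk$.

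For general $i$, apply this argument after restriction to the factor $\SL_{n-i+1}$ of the Levi subgroup of $\bp^{(i-1)}$. Proposition \ref{prop:piece}(1) then shows:
\begin{enumerate}
\item[(c)] $\sH_yF^i_y$ is a shift of a module $\sk_\mu$ with $\mu_{j+1}-\mu_j\in\{0,1\}$ for $i\le j<n$.
\end{enumerate}

\emph{The construction.} Start with $F^n_e=\sk$. Let $y\in W_{i+1}$, and let $\mu$ be the weight given by (c) for $F^{i+1}_y$. Put $\mu_{n+1}=\mu_n+1$ and
\[A_b=\{t\in\Z\mid\mu_{i+b}-b\le\mu_i+t<\mu_{i+b}\},\qquad0\le b\le n-i+1 .\]
These are nested intervals, and $A_b$ has $b$ elements. For $0\le b\le n-i$ write $A_{b+1}\setminus A_b=\{t\}$, and define a $\bp^{(i)}$-module
\[M_b=\begin{cases}\sk_{t\epsilon_i}&\text{if }t=\max A_{b+1},\\ \Lambda^b(V/V_i)\otimes\sk_{(t+b)\epsilon_i}&\text{otherwise.}\end{cases}\]
On $\bp^{(i-1)}/\bp^{(i)}=\mathbb P^{n-i}$ the associated bundle is $\Oo(t)$ or $(\Omega^b)^*(t)$. By the standard cohomology of the bundles $\Omega^b(m)$, it is exceptional and left orthogonal to $\Oo(t')$ for all $t'\in A_b$. By the Koszul resolution, $M_b$ lies in the hull of the categories $\D_{\bp^{(i-1)}}\otimes\sk_{t'\epsilon_i}$ with $t'\in A_{b+1}$. Put
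\[F^i_{c_i(b)y}=M_b\otimes F^{i+1}_y .\]

For two elements of $W_i$ with different components in $W_{i+1}$, properties (a) and (b) follow from (H2) and the induction hypothesis. For elements with the same component $y$, property (a) follows from the stated properties of the $M_b$. As for (b), let $b<b'\le n-i$. Then $\sH_{c_i(b')y}F^i_{c_i(b)y}$ is a shift of $\sH_{c_i(b')}(M_b\otimes\sk_\mu)$. This vanishes by Lemma \ref{lem:window} and (H2), because $A_{b+1}\subset A_{b'}$.
\end{proof}

\end{document}
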